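\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf Optimal Learnability of Multiport Linear Port-Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

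\begin{abstract}
A structure-preserving and fully expressive parametrization is constructed for all linear port-Hamiltonian systems with $N$ states and $m$ ports, dissipative and non-canonical ones included. It has $2Nm+m^2$ unconstrained parameters, and this number is shown to be minimal. The exact minimum is also found for systems without feedthrough and for the lossless normal form, which Ortega and Yin studied for $m=1$. The cost of unique identification is then determined. The canonical normal form systems with $n$ degrees of freedom need exactly $n(m-1)+1$ Euclidean charts. The same number is obtained for underdamped strictly dissipative systems, and for general strictly dissipative systems it is found up to a factor of seven. Finally, identification by normal form models with $n'\geq n$ degrees of freedom is shown to need exactly $\lfloor n(m-1)/(n'-n+1)\rfloor+1$ domains of continuity. In both the normal form and the strictly dissipative case, a globally continuous identification map exists if and only if the model has at least $m$ times as many states as the system.
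\end{abstract}

\tableofcontents

\section*{Glossary of main symbols}
\begin{tabular}{ll}
$PH_{N,m}$ & Linear port-Hamiltonian systems with $N$ states and $m$ ports\\
$PH^0_{N,m}$ & Those without feedthrough\\
$PH^{nf}_{n,m}$ & Those in normal form, with $N=2n$\\
$\Sigma(H,V)$ & The normal form system \eqref{complex form}\\
$\mathcal N_{n,m}$ & Isomorphism classes of canonical normal form systems\\
$\mathcal D_{N,m}$ & Isomorphism classes of observable strictly dissipative systems\\
$\mathcal U_{n,m}$ & The underdamped part of $\mathcal D_{2n,m}$\\
$\mathcal S_{N,m}(\K)$ & Similarity classes of stable controllable pairs over $\K=\R$ or $\CC$\\
$\kappa(\mathcal M)$ & The least number of Euclidean charts that cover $\mathcal M$\\
$\nu(t)$ & The vector $(1,t,\dots,t^{m-1})^T$
\end{tabular}

\section{Introduction}

A model of a physical system that is learned from data should respect the energy balance of that system. The port-Hamiltonian formalism \cite{vdS} offers a way to guarantee this: one fits a skew-symmetric interconnection matrix together with positive semidefinite dissipation and energy matrices. This is done, for instance, in \cite{SV}, and more recently in \cite{ZZ}. With $N$ states these matrices have of the order of $N^2$ entries, most of which cannot be recovered from input-output data when the number of ports is small.

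Ortega and Yin \cite{OY} removed this redundancy for systems with one port, no dissipation, and a positive definite Hamiltonian on the symplectic space $\R^{2n}$. Their main theorem links such systems by morphisms to two families with $3n$ parameters. One family preserves the structure, the other has full expressive power, and the two properties are obtained together for canonical systems. They also showed that the canonical systems, up to isomorphism, have global coordinates in a space of dimension $2n$. This paper determines what these statements become for any number $m$ of ports and in the presence of dissipation.

Several parts of systems theory bear on the question. Ober \cite{Ober} gave balanced canonical forms, indexed by discrete structural data, for minimal positive real systems; see also \cite{OF}. Hazewinkel \cite{Haz} proved that multivariable systems admit no continuous canonical form, and the topology of the corresponding orbit spaces was studied in \cite{BH,Del,Hel}. Overlapping charts for lossless systems were built in \cite{ABG,HO,MO,PHO}. The smallest such atlas known to us is that of Peeters, Hanzon, and Olivi \cite{PHO}. In order $n$ it has $\binom{n+m-1}{n}$ charts, none of which can be dropped. We have not found in this literature the least possible number of charts, or the amount of overparametrization that removes Hazewinkel's obstruction.

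Our results are as follows. After the preliminaries in Section \ref{sec prelim}, Theorem \ref{main} provides a single family of banded systems that is both structure-preserving and fully expressive. It needs no controllability, observability, or strict dissipativity assumption, and its number of parameters is exactly minimal. Section \ref{sec ident} turns to unique identification. Theorem \ref{charts} shows that global Euclidean coordinates exist only when $m=1$, and that the normal form needs exactly $n(m-1)+1$ charts. It rests on an explicit atlas for stable controllable pairs (Proposition \ref{atlas}), whose size is linear in the order. In Section \ref{sec higher} the model is allowed more states than the system, and Theorem \ref{tradeoff} gives the exact trade-off between its dimension and the number of domains of continuity of an identification map. Section \ref{sec practice} explains how the results can be used. The proofs are collected in the appendices.

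\section{Preliminaries}\label{sec prelim}

This section fixes the notation and states the classical facts that we use. Throughout, $N,n,m\geq1$.

\subsection{State-space systems and morphisms}

A \emph{system} $\Sigma=(A,B,C,D)$ is a quadruple of real matrices, representing
\[
\dot z=Az+Bu,\qquad y=Cz+Du,\qquad z\in\R^N,\quad u,y\in\R^m .
\]
Its \emph{transfer matrix} is $G(s)=D+C(s\I-A)^{-1}B$. Its \emph{behavior} is the set of pairs $(u,y)$ of continuous functions on $[0,1]$ that it produces from arbitrary initial states. It is \emph{canonical} if it is controllable and observable. A matrix is \emph{Hurwitz} if its eigenvalues have negative real part.

A \emph{morphism} $T:\Sigma\to\Sigma'$ is a matrix with $TA=A'T$, $TB=B'$, and $C=C'T$, between systems with $D=D'$. Systems linked by a morphism have the same transfer matrix. If the morphism is onto, they also have the same behavior. The kernel of $T$ is unobservable, so $T$ is injective when $\Sigma$ is observable.

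Observable systems with the same behavior are isomorphic. Indeed, their zero-input responses give an invertible $T$ with $Ce^{At}=C'e^{A't}T$, and the pairs $(u,y)$ that vanish on $[0,\frac12]$ then give $D=D'$ and $TB=B'$. We also recall \cite{Sontag} that two canonical systems with $N$ states are isomorphic if and only if they have the same
\begin{equation}\label{markov}
\mu(\Sigma):=(D,CB,CAB,\dots,CA^{2N-1}B).
\end{equation}

\subsection{Port-Hamiltonian systems}

The class $PH_{N,m}$ consists of the systems that can be written as
\begin{equation}\label{ph}
\begin{bmatrix}\dot z\\-y\end{bmatrix}=(\mathcal J-\mathcal R)\begin{bmatrix}Qz\\u\end{bmatrix},
\qquad \mathcal J=-\mathcal J^T,\quad \mathcal R=\mathcal R^T\geq0,\quad Q=Q^T\geq0 .
\end{equation}
Those with $D=0$ form the class $PH^0_{N,m}$. They read
\[
\dot z=(J-R)Qz+Bu,\qquad y=B^TQz,\qquad J=-J^T,\quad R\geq 0 .
\]
The \emph{normal form} class $PH^{nf}_{n,m}$ is the case $N=2n$, $R=0$, $Q>0$, and $J=\JJ_n=\left[\begin{smallmatrix}0&\I_n\\-\I_n&0\end{smallmatrix}\right]$. The class studied in \cite{OY} is $PH^{nf}_{n,1}$.

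For a system $\Sigma$ and a symmetric matrix $X$, define the quadratic form
\[
W_X(z,u):=u^T(Cz+Du)-z^TX(Az+Bu).
\]
For \eqref{ph}, $W_Q$ is the form $\mathcal R$ evaluated at $(Qz,u)$, so $W_Q\geq0$. Conversely, if $X>0$ and $W_X\geq0$, then $\Sigma$ has the form \eqref{ph} with $Q=X$. We call $\Sigma$ \emph{strictly dissipative} if $W_Q$ is positive definite for some $Q>0$. By Lyapunov's theorem and the strict Kalman--Yakubovich--Popov lemma, which does not require controllability \cite[Theorem 1]{Rantzer}, this is equivalent to
\begin{equation}\label{kyp}
A\text{ is Hurwitz}\quad\text{and}\quad G(i\omega)+G(i\omega)^*>0\ \text{ for all }\omega\in\R\cup\{\infty\}.
\end{equation}
Such a system is \emph{underdamped} if $A$ has no real eigenvalue.

\subsection{Williamson's normal form in complex coordinates}

Identify $(z_1,z_2)\in\R^{2n}$ with $\zeta=z_1+iz_2\in\CC^n$. Then $\JJ_n$ acts as $-i$ and the symplectic form is $\im(\zeta^*\zeta')$. A Hermitian $H>0$ and a matrix $V\in\CC^{n\times m}$ define the normal form system
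\begin{equation}\label{complex form}
\Sigma(H,V):\qquad \dot\zeta=-iH\zeta+Vu,\qquad y=\re(V^*H\zeta).
\end{equation}
Williamson's theorem \cite{Wil} says that every $Q>0$ equals $S^T\diag(\Delta,\Delta)S$, with $S$ symplectic and $\Delta$ positive diagonal. As in \cite{OY}, it follows that every normal form system is symplectically isomorphic to some $\Sigma(H,V)$. The next lemma is a version of the uniqueness of lossless realizations; compare \cite{AV,GY}.

\begin{lemma}\label{complex}~
\begin{description}
\item[(i)] $\Sigma(H,V)$ is controllable if and only if it is observable, and if and only if the complex pair $(H,V)$ is controllable.
\item[(ii)] If $\Sigma(H,V)$ is canonical and $\Sigma'\in PH^{nf}_{n',m}$ has the same transfer matrix, there is a unique morphism $\Sigma(H,V)\to\Sigma'$. It preserves the symplectic forms. It is a complex linear isometry if $\Sigma'=\Sigma(H',V')$.
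\item[(iii)] The space $\mathcal N_{n,m}$ of canonical systems in $PH^{nf}_{n,m}$ modulo isomorphism is homeomorphic to the manifold of controllable pairs $(H,V)$, $H>0$, modulo the free action $(H,V)\mapsto(UHU^*,UV)$ of $U(n)$.
\end{description}
\end{lemma}

\subsection{Characteristic classes}\label{sec top}

We use Chern, Pontryagin, and Stiefel--Whitney classes as in \cite{MS}, together with the cup-length principle of Lusternik, Schnirelmann, and Schwarz \cite{Schwarz}: \emph{if a cohomology class $\alpha$ vanishes on each of $k$ open sets that cover a space, then $\alpha^k=0$.}

Let $\mathcal T_n(\K)=(\K P^{m-1})^n$. We view it as the set of $V\in\K^{n\times m}$ with rows of norm one, modulo $V\mapsto gV$ for diagonal unitary $g$ (diagonal orthogonal if $\K=\R$). The pairs $(V,\zeta)$, $\zeta\in\K^n$, modulo $(V,\zeta)\mapsto(gV,g\zeta)$, form a vector bundle $\mathcal L$ over $\mathcal T_n(\K)$. It is a sum of Hopf line bundles, one from each factor. Take coefficients in $\mathbb Z$ if $\K=\CC$ and in $\mathbb Z/2$ if $\K=\R$. The cohomology ring of $\mathcal T_n(\K)$ is then the polynomial ring in $x_1,\dots,x_n$ modulo $x_1^m,\dots,x_n^m$. The total Chern class (respectively, Stiefel--Whitney class) of $\mathcal L$ is $\prod_j(1+x_j)$.

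\section{Banded port-Hamiltonian representations}

We now define one family of models for each of the three classes. Let $J\in\K^{N\times N}$ satisfy $J^*=-J$, and let $F\in\K^{N\times b}$. We call $(J,F)$ \emph{$b$-banded} if the matrix $[F\ \ J]$ is upper triangular with real diagonal. In particular, $J_{ij}=0$ for $|i-j|>b$.

The independent entries in row $i$ of $[F\ \ J]$ are those in columns $i,\dots,i+b$. The first is real and the last, $J_{ii}$, has zero real part. The $b$-banded pairs therefore form a real vector space of dimension $Nb$ if $\K=\R$, and $2Nb$ if $\K=\CC$.

\begin{definition}\label{banded}
The \emph{banded representation} $\theta\mapsto\Sigma_\theta$, $\theta\in\R^p$, of each class is as follows.
\begin{description}
\item[(a)] For $PH_{N,m}$, the parameter consists of a real $2m$-banded pair $(J,[K\ \ L])$ with $K,L\in\R^{N\times m}$, a skew-symmetric $\Gamma\in\R^{m\times m}$, and a lower triangular $M\in\R^{m\times m}$. The system $\Sigma_\theta$ is \eqref{ph} with
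\[
Q=\I_N,\qquad \mathcal J=\begin{bmatrix}J&K\\-K^T&\Gamma\end{bmatrix},\qquad
\mathcal R=\begin{bmatrix}L\\M\end{bmatrix}\begin{bmatrix}L\\M\end{bmatrix}^T .
\]
Here $p=2Nm+m^2$.
\item[(b)] For $PH^0_{N,m}$, impose in addition $\Gamma=M=0$ and $L_{ij}=0$ for $j>i$. With $r=\min(N,m)$, this leaves $p=2Nm-rm+r(r+1)/2$, which is $2Nm-m(m-1)/2$ when $N\geq m$.
\item[(c)] For $PH^{nf}_{n,m}$, the parameter is a complex $m$-banded pair $(J,V)$ of size $n$, and $\Sigma_\theta=\Sigma(e^{iJ},V)$. Here $p=2nm$.
\end{description}
\end{definition}

These maps are quadratic in (a) and (b), and real analytic in (c). Every value of $\theta$ gives a system in the corresponding class, so the structure is preserved by construction.

\begin{theorem}[\bf Full expressive power with the least number of parameters]\label{main}
Let $\mathscr P$ be one of $PH_{N,m}$, $PH^0_{N,m}$, $PH^{nf}_{n,m}$, and let $\Sigma_\theta$, $\theta\in\R^p$, be its banded representation.
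\begin{description}
\item[(i)] For every $\Sigma\in\mathscr P$ there are $\theta\in\R^p$ and a morphism $\Sigma\to\Sigma_\theta$ such that $\Sigma$ and $\Sigma_\theta$ have the same behavior. The morphism is an isomorphism if $\Sigma$ is observable or $\mathscr P=PH^{nf}_{n,m}$.
\item[(ii)] Consider a locally Lipschitz map from a subset of $\R^k$ to the systems of any fixed state dimension. If its image realizes the transfer matrix of every system in $\mathscr P$, then $k\geq p$.
\end{description}
\end{theorem}

\begin{remark}[\bf Origin of the construction]
Part (i) combines two classical ideas. An extremal storage function has dissipation of rank at most $m$, which is the basis of passive network synthesis with few resistors \cite{AV,Willems}. We give a short proof of this that needs no regularity assumption. The band Lanczos process \cite{Ruhe} is then applied to the $m$ external and the $m$ resistive ports together.
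\end{remark}

\begin{remark}[\bf Unknown dimension]\label{unknown}
Adding uncoupled states, or uncoupled oscillators in the normal form case, does not change the behavior. A banded family therefore contains the behaviors of all smaller systems of its class as well.
\end{remark}

\section{Unique identification of multiport systems}\label{sec ident}

Different values of $\theta$ may give the same behavior. We now ask for coordinates in which this does not happen.

\subsection{The unique identifiability spaces and their charts}

\begin{definition}
Let $\mathcal D_{N,m}$ be the space of observable strictly dissipative systems modulo isomorphism, and let $\mathcal U_{n,m}\subset\mathcal D_{2n,m}$ be its underdamped part. For a manifold $\mathcal M$, let $\kappa(\mathcal M)$ be the least number of open sets homeomorphic to Euclidean space that cover $\mathcal M$.
\end{definition}

All quotients carry the quotient topology. By Section \ref{sec prelim}, distinct points of any one of $\mathcal N_{n,m}$, $\mathcal U_{n,m}$, $\mathcal D_{N,m}$ have distinct behaviors.

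\begin{theorem}[\bf The least number of Euclidean charts]\label{charts}
The spaces $\mathcal N_{n,m}$, $\mathcal U_{n,m}$, and $\mathcal D_{N,m}$ are smooth manifolds of dimensions $2nm$, $4nm+m^2$, and $2Nm+m^2$. Moreover:
\begin{description}
\item[(i)] $\kappa(\mathcal N_{n,m})=\kappa(\mathcal U_{n,m})=n(m-1)+1$.
\item[(ii)] $\frac17N(m-1)+1\leq\kappa(\mathcal D_{N,m})\leq N(m-1)+1$.
\end{description}
The upper bounds hold with smooth charts. In particular, each of the three spaces has global Euclidean coordinates if and only if $m=1$.
\end{theorem}

The case $\kappa(\mathcal N_{n,1})=1$ is the global coordinate result of \cite{OY}.

\subsection{An explicit atlas}

Let $\mathcal S_{N,m}(\K)$ be the space of controllable pairs $(A,B)\in\K^{N\times N}\times\K^{N\times m}$ with $A$ Hurwitz, modulo $(A,B)\mapsto(TAT^{-1},TB)$. The proof of Theorem \ref{charts} reduces each identifiability space to one of these. For $t\in\R$ put
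\[
\lambda_j=N+j,\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_N),\qquad q=2N^3,\qquad
U_t=\big[\nu(tq)\ \ \nu(tq^2)\ \cdots\ \nu(tq^N)\big],
\]
where $\nu(t)=(1,t,\dots,t^{m-1})^T$. Let $X_t(A,B)$ be the $N\times N$ matrix with columns $(\lambda_j\I-A)^{-1}B\nu(tq^j)$. For $Y\in\K^{N\times m}$, let $P_t(Y)$ be the solution $P$ of
\begin{equation}\label{pick}
\Lambda P+P\Lambda=YU_t+U_t^TY^*-YY^* .
\end{equation}

\begin{proposition}\label{atlas}~
\begin{description}
\item[(i)] The sets $\{\det X_t\neq0\}$, $t=0,1,\dots,N(m-1)$, cover $\mathcal S_{N,m}(\K)$.
\item[(ii)] For every $t\in\R$, the set $\Omega_t=\{Y:P_t(Y)>0\}$ is nonempty, open, and convex. The formulas $B=P_t(Y)^{-1}Y$ and $A=\Lambda-BU_t$ define a diffeomorphism from $\Omega_t$ onto $\{\det X_t\neq0\}$.
\end{description}
\end{proposition}

Charts of the type in (ii) are the tangential interpolation charts of \cite{ABG,MO}. The new point is (i), which shows that $N(m-1)+1$ of them suffice.

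\section{Continuous identification by higher dimensional systems}\label{sec higher}

A learning algorithm returns matrices, and one would like them to depend continuously on the system being learned. By \cite{Haz}, one cannot expect this for several ports if the model is minimal. Larger models were used in \cite{OY} to deal with an unknown dimension. We show that they also restore continuity, and we compute the dimension required.

\begin{definition}
An \emph{identification map} on a subset $Z$ of $\mathcal N_{n,m}$ or $\mathcal D_{N,m}$ assigns to each class in $Z$ a system, of a fixed state dimension, with the same transfer matrix.
\end{definition}

\begin{theorem}[\bf Exact trade-off between dimension and continuity]\label{tradeoff}
Let $n'\geq n$. The least number of subsets that cover $\mathcal N_{n,m}$, each of which carries a continuous identification map with values in $PH^{nf}_{n',m}$, is
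\[
\left\lfloor\frac{n(m-1)}{n'-n+1}\right\rfloor+1 .
\]
The lower bound holds for arbitrary subsets. It is attained by explicit open sets and smooth maps that preserve the behavior. In particular, a single continuous map exists if and only if $n'\geq nm$.
\end{theorem}

The lower bound estimates a Schwarz genus \cite{Schwarz}, in the spirit of Smale's work on the topology of algorithms \cite{Smale}. The upper bound counts the zeros of a Wronskian with multiplicity, a device that Guruswami and Kopparty \cite{GK} used to construct subspace designs. The factor $m$ is also the threshold in the dissipative case.

\begin{theorem}\label{threshold}
There is a continuous identification map on $\mathcal D_{N,m}$ with values in the systems with $N'$ states if and only if $N'\geq Nm$. In that case it can be chosen to be smooth, to preserve the behavior, and to take values in the strictly dissipative systems with $Q=\I_{N'}$.
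\end{theorem}

\section{Practical implementation of the results}\label{sec practice}

The choice of model depends on what is required of it.
\begin{itemize}
\item Case 1: Only the input-output dynamics matter, and an upper bound for the dimension is known. By Theorem \ref{main} and Remark \ref{unknown}, one can optimize over a banded family without constraints. For $N=100$, $m=2$, and no feedthrough, it has $399$ parameters. Full matrices $J,R,B$ with $Q=\I$ have $10200$.
\item Case 2: The dimension is known and the parameters must be unique within each chart. One can use the atlas of Theorem \ref{charts}. For a canonical normal form system with $n=10$ and $m=4$ it has $31$ charts, whereas $\binom{n+m-1}{n}=286$.
\item Case 3: The model must depend continuously on the system, for example when a slowly varying device is tracked. By Theorems \ref{tradeoff} and \ref{threshold}, one has to multiply the state dimension by $m$.
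\end{itemize}

\begin{example}
For one oscillator with two ports, $H=d>0$ and $V$ is a nonzero row in $\CC^2$, defined up to a phase. Hence $\mathcal N_{1,2}\cong\R^2\times S^2$, which needs two charts. A continuous choice of $V$ would be a section of the Hopf fibration. With two oscillators, the phase-independent matrices $V'=V^*V/\|V\|$ and $H'=\I_2+(d-1)V^*V/\|V\|^2$ give a continuous identification map.
\end{example}

\section{Conclusions}

The representation theorem of \cite{OY} extends to all linear port-Hamiltonian systems of the form \eqref{ph}, with an optimal parameter count and with structure preservation and full expressive power in the same family. Its global coordinates do not extend beyond one port. For the normal form we have found the exact number of charts that replace them, and the exact effect of additional states on continuity.

One constant remains undetermined: when real poles are allowed, Theorem \ref{charts} gives $\kappa(\mathcal D_{N,m})$ only up to a factor of seven. All the results concern exact representation. We make no claim about noisy data or about the convergence of training, and the constants in Proposition \ref{atlas} were not chosen for numerical conditioning.

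\section{Appendices}

\subsection{Proof of Lemma \ref{complex}}\label{app complex}

\noindent{\bf Proof of part (i).} If the spectrum of a complex matrix $A$ is disjoint from its conjugate, Hermite interpolation gives a \emph{real} polynomial $\rho$ with $\rho(A)=i\I$. Every real $A$-invariant subspace is then a complex subspace. Apply this to $A=-iH$. The reachable subspace is the complex span of the columns of all the $H^kV$. The unobservable subspace is $\{\zeta:V^*H^k\zeta=0\text{ for all }k\geq1\}$. Since $H$ is invertible, these two subspaces are orthogonal complements.

\medskip\noindent{\bf Proof of part (ii).} By Williamson's theorem we may assume that $\Sigma'=\Sigma(H',V')$. Let $H=\sum_d dE_d$ be the spectral decomposition. Then
\[
G(s)=\frac12\sum_d d\left(\frac{V^*E_dV}{s+id}+\frac{\overline{V^*E_dV}}{s-id}\right).
\]
Hence $V^*H^kV$ is the sum of the residues of $2(is)^{k-1}G(s)$ in the open lower half-plane, and so $V^*H^kV=V'^*H'^kV'$ for all $k\geq0$. The columns of the $H^kV$ span $\CC^n$ and have the same Gram matrix as those of the $H'^kV'$. There is therefore a complex linear isometry $T$ with $TH^kV=H'^kV'$. It satisfies $TH=H'T$, $TV=V'$, and $V'^*H'T=V^*H$. Thus it is a morphism, and it preserves $\im(\zeta^*\zeta')$. A morphism out of a controllable system is unique, because $TA^kB=A'^kB'$.

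\medskip\noindent{\bf Proof of part (iii).} By (i), (ii), and Williamson's theorem, $[H,V]\mapsto[\Sigma(H,V)]$ is a continuous bijection. Writing the residues as a contour integral shows that $V^*H^kV$ depends continuously on the normal form system. Select $n$ independent columns of the $H^kV$ and call the resulting matrix $X$. The entries of $P=X^*X$, $X^*HX$, and $X^*V$ are entries of the $V^*H^kV$, so $P$ stays invertible for nearby systems. The pair $(H,V)$ is unitarily equivalent to $(P^{-1/2}X^*HXP^{-1/2},P^{-1/2}X^*V)$. Hence the inverse map is continuous.\qed

\subsection{Proof of Theorem \ref{main} (i)}

\noindent{\bf Reduction to banded form.} Let $J^*=-J$ and $F\in\K^{N\times b}$. Choose orthonormal vectors $e_1,\dots,e_N$ successively as follows. Let $f_i$ be the $i$-th column of $F$ if $i\leq b$, and let $f_i=Je_{i-b}$ otherwise. Let $e_i$ be the normalized component of $f_i$ orthogonal to $e_1,\dots,e_{i-1}$. If that component is zero, take any unit vector orthogonal to them. Then $f_i$ lies in the span of $e_1,\dots,e_i$, and $e_i^*f_i$ is real. With $U=[e_1\cdots e_N]$, the pair $(U^*JU,U^*F)$ is $b$-banded.

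Applied to $(-i\log H,V)$, this proves the statement for $PH^{nf}_{n,m}$. From now on let $\Sigma\in PH_{N,m}$.

\medskip\noindent{\bf A minimal storage function.} The set $\{X\geq0:W_X\geq0\}$ is closed and contains $Q$, so it has an element $X$ of least trace. If $Xz=0$, then $W_X(z,0)=0$, so $(z,0)$ lies in the kernel of the nonnegative form $W_X$. By polarization, $u^TCz-z'^TXAz=0$ for all $(z',u)$. Hence $Cz=0$ and $XAz=0$.

Write $X=T^TT$ with $T:\R^N\to\R^k$ onto. We have shown that $\ker T$ is $A$-invariant and contained in $\ker C$. So $T$ is a morphism onto a system $\Sigma_1=(A_1,B_1,C_1,D)$ with the same behavior. The form
\[
W(x,u)=u^T(C_1x+Du)-x^T(A_1x+B_1u)
\]
satisfies $W(Tz,u)=W_X(z,u)$, and is therefore nonnegative.

\medskip\noindent{\bf The rank of $W$ is at most $m$.} Otherwise the kernel of $W$ in $\R^{k+m}$ has dimension less than $k$. There is then a unit vector $w\in\R^k$ for which the linear form
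\[
\ell(x,u)=w^T(A_1x+B_1u-x)
\]
vanishes on that kernel. Consequently $\varepsilon\ell^2\leq4W$ for some $\varepsilon\in(0,1)$. Put $X'=T^T(\I-\varepsilon ww^T)T\geq0$. For $x=Tz$ we have
\[
W_{X'}(z,u)=W(x,u)+\varepsilon\,(w^Tx)\big(w^Tx+\ell(x,u)\big)\geq W(x,u)-\tfrac{\varepsilon}{4}\ell(x,u)^2\geq0 .
\]
But $\tr X'=\tr X-\varepsilon\|T^Tw\|^2<\tr X$, a contradiction.

\medskip\noindent{\bf Conclusion.} Pad $A_1,B_1,C_1$ with zeros to obtain a system $\Sigma_2$ with $N$ states. It has the same behavior, and the inclusion $\Sigma_1\to\Sigma_2$ is a morphism. It has the form \eqref{ph} with $Q=\I_N$ and $\rank\mathcal R\leq m$. Hence $\mathcal J$ and $\mathcal R$ can be written with blocks $J,K,\Gamma,L,M$ as in Definition \ref{banded}, so far without any zero pattern. We may replace $(L,M)$ by $(LO,MO)$ for any orthogonal $O$.

In case (a), choose $O$ so that $MO$ is lower triangular, and then reduce $(J,[K\ \ LO])$ to banded form. In case (b), $0=D=MM^T-\Gamma$ forces $M=\Gamma=0$. The first $r$ vectors $e_1,\dots,e_r$ of the reduction depend only on $K$. Choose them first, then choose $O$ so that $[e_1\cdots e_r]^TLO$ is lower triangular, and then complete the reduction. In both cases $\Sigma_2$ is isomorphic to some $\Sigma_\theta$. If $\Sigma$ is observable, the composite morphism $\R^N\to\R^N$ is injective, hence an isomorphism.\qed

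\subsection{Proof of Theorem \ref{main} (ii)}

Formula \eqref{markov}, with $N$ fixed, defines a polynomial map on systems of any dimension that depends only on the transfer matrix. So $\mu(\mathscr P)$ lies in a locally Lipschitz image of a subset of $\R^k$, and has Hausdorff dimension at most $k$. This set is semialgebraic, so its Hausdorff and semialgebraic dimensions agree. It remains to show that $\dim\mu(\mathscr P)\geq p$.

A semialgebraic map whose fibers have dimension at most $d$ lowers dimension by at most $d$ \cite{BCR}. On canonical systems with $N$ states, the fibers of $\mu$ are isomorphism classes and have dimension at most $N^2$.

\medskip\noindent{\bf Case (a).} The canonical strictly dissipative systems form a nonempty open set of quadruples. Hence $\dim\mu(\mathscr P)\geq(N+m)^2-N^2=p$.

\medskip\noindent{\bf Case (b).} Consider the triples $(A,B,Q)$ with $Q>0$, $QA+A^TQ<0$, $\rank B=r$, and $(A,B,B^TQ,0)$ canonical. They define systems in $PH^0_{N,m}$ and form an open set in a space of dimension $N^2+Nm+N(N+1)/2$. The set is nonempty: take $Q=\I$, $A=-\diag(1,\dots,N)$, and a generic $B$. Given $B$ and $B^TQ$, the symmetric matrix $Q$ lies in an affine space of dimension $(N-r)(N-r+1)/2$. Therefore
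\[
\dim\mu(\mathscr P)\geq Nm+\tfrac{N(N+1)}2-\tfrac{(N-r)(N-r+1)}2=p-(N-r)(m-r)=p .
\]

\noindent{\bf Case (c).} Take $H=\diag(d_1,\dots,d_n)$ with $0<d_1<\dots<d_n$, and $V$ with positive first column. By Lemma \ref{complex}, these systems are canonical and pairwise non-isomorphic. Thus $\mu$ is injective on a family of dimension $n+n(2m-1)=p$.\qed

\subsection{Proof of Proposition \ref{atlas}}

\noindent{\bf Proof of part (i).} Fix $(A,B)$. The determinant of $X_t$ is a polynomial in $t$ of degree at most $N(m-1)$. It suffices to show that it is not the zero polynomial.

Let $b_0,\dots,b_{m-1}$ be the columns of $B$. Let $\mathcal F_a$ be the smallest $A$-invariant subspace containing $b_a,\dots,b_{m-1}$, so that $\mathcal F_0=\K^N$, and put $\mathcal F_m=0$. Let $n_a=\dim\mathcal F_a/\mathcal F_{a+1}$. Let $A_a$ be the map induced on this quotient and $\chi_a$ its characteristic polynomial. The class $\bar b_a$ of $b_a$ is cyclic for $A_a$. Hence, in a basis adapted to the flag,
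\[
(\lambda\I-A_a)^{-1}\bar b_a=\chi_a(\lambda)^{-1}R_a\,(1,\lambda,\dots,\lambda^{n_a-1})^T
\]
with $R_a$ invertible. Blocks with $n_a=0$ are ignored.

Since $(\lambda_j\I-A)^{-1}b_c\in\mathcal F_c$, the $n_a$ rows of $X_t$ in block $a$ have degree at most $a$ in $t$. Their coefficient of $t^a$ in column $j$ is $q^{ja}(\lambda_j\I-A_a)^{-1}\bar b_a$. By Laplace expansion along the blocks and Vandermonde's formula, the coefficient of $t^{\sum_a an_a}$ in $\det X_t$ is
\begin{equation}\label{laplace}
\Big(\prod_a\det R_a\Big)\sum_w\pm\,c(w),\qquad
c(w)=q^{\sum_jjw_j}\ \frac{\prod_{j<l,\ w_j=w_l}(l-j)}{\prod_j\chi_{w_j}(\lambda_j)} .
\end{equation}
The sum runs over the words $w\in\{0,\dots,m-1\}^N$ in which each letter $a$ occurs $n_a$ times. We show that the nondecreasing word $w^0$ dominates it.

Suppose that $w_j>w_{j+1}$, and let $w'$ be obtained by exchanging these two letters. Compare the three factors of $c(w')$ with those of $c(w)$.
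\begin{itemize}
\item The power of $q$ is multiplied by at least $q$.
\item The numerator is multiplied by at least
\[
\prod_{l=j+2}^N\frac{l-j-1}{l-j}\ \prod_{l=1}^{j-1}\frac{j-l}{j+1-l}=\frac1{(N-j)j}\geq\frac4{N^2}.
\]
\item If $\re\alpha<0$, then $|\lambda_j-\alpha|\leq|\lambda_{j+1}-\alpha|\leq(1+1/N)|\lambda_j-\alpha|$. So the modulus of the denominator is multiplied by at most $(1+1/N)^N<3$.
\end{itemize}
As $q=2N^3$, we obtain $|c(w)|\leq\frac3{8N}|c(w')|$. A word with $k$ inversions is turned into $w^0$ by $k$ such exchanges, and so there are at most $N^k$ such words. Therefore
\[
\sum_{w\neq w^0}|c(w)|\leq|c(w^0)|\sum_{k\geq1}(3/8)^k=\tfrac35\,|c(w^0)| .
\]
Since $c(w^0)\neq0$, the coefficient \eqref{laplace} is not zero.

\medskip\noindent{\bf Proof of part (ii).} The matrix $X_t$ is the unique solution of $X\Lambda-AX=BU_t$, and a similarity $T$ changes it to $TX_t$. Each class with $\det X_t\neq0$ thus has a unique representative with $X_t=\I$, that is, with $A=\Lambda-BU_t$. Conversely, if $A=\Lambda-BU_t$ is Hurwitz, then $X_t=\I$. The pair is then controllable, because the columns of $X_t$ are reachable.

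This identifies $\{\det X_t\neq0\}$ with the open set $\{B:\Lambda-BU_t\text{ is Hurwitz}\}$. The representative depends smoothly on $(A,B)$, and by the proof of (i) any two classes lie in a common set of this kind. So these identifications make $\mathcal S_{N,m}(\K)$ a Hausdorff smooth manifold.

For such a $B$, let $\Pi>0$ be the Gramian, defined by $A\Pi+\Pi A^*+BB^*=0$. In terms of $P=\Pi^{-1}$ and $Y=PB$, this equation is exactly \eqref{pick}. Hence $Y\in\Omega_t$.

Conversely, let $Y\in\Omega_t$ and define $B$ and $A$ as in the statement. Then $\Pi=P_t(Y)^{-1}$ solves the same Lyapunov equation. If $v^*A=\alpha v^*$ with $v\neq0$, it gives $2\re\alpha\cdot v^*\Pi v=-\|B^*v\|^2$. If $B^*v$ were zero, we would have both $\re\alpha=0$ and $v^*\Lambda=\alpha v^*$, which is impossible. So $A$ is Hurwitz. The two constructions are smooth and inverse to each other.

Finally,
\[
P_t(Y)=\int_0^\infty e^{-s\Lambda}\big(YU_t+U_t^TY^*-YY^*\big)e^{-s\Lambda}\,ds
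\]
is concave in $Y$ for the order on Hermitian matrices, so $\Omega_t$ is open and convex. It contains $Y=U_t^T$, because the first row of $U_t$ consists of ones and the $\lambda_j$ are distinct.\qed

\subsection{Proof of Theorem \ref{charts}}

\noindent{\bf $\mathcal N_{n,m}$ is diffeomorphic to $\mathcal S_{n,m}(\CC)$.} Call a pair \emph{normalized} if $A+A^*=-BB^*$. A normalized pair is controllable if and only if $A$ is Hurwitz, and its Gramian is then $\I$. Each class in $\mathcal S_{N,m}(\K)$ has a normalized representative, obtained smoothly by the similarity $\Pi^{-1/2}$. It is unique up to a unitary (respectively, orthogonal) similarity. The map $(H,V)\mapsto(-i\log H-\frac12VV^*,V)$ is a $U(n)$-equivariant diffeomorphism onto the normalized complex pairs. It preserves the reachable subspace, so Lemma \ref{complex} (iii) gives the claim.

\medskip\noindent{\bf $\mathcal D_{N,m}$ is diffeomorphic to a vector bundle over $\mathcal S_{N,m}(\R)$.} Let $\mathcal V$ be the space of observable systems with $A$ Hurwitz, modulo isomorphism. The map $[\Sigma]\mapsto[A^T,C^T]$ makes it a vector bundle over $\mathcal S_{N,m}(\R)$ with fiber coordinates $(B,D)$. It is trivialized by the representatives with $X_t(A^T,C^T)=\I$.

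Write $D=D_0+\delta\I$ with $\tr D_0=0$. For fixed $(A,B,C,D_0)$, condition \eqref{kyp} says that $\delta$ belongs to a half-line $(\delta_0,\infty)$. On the open set $\mathcal D_{N,m}\subset\mathcal V$ define the smooth function
\[
\tau=\int_{\R}\tr\big[(G(i\omega)+G(i\omega)^*)^{-1}\big]\frac{d\omega}{1+\omega^2}.
\]
We have $\partial\tau/\partial\delta<0$, and $\tau\to0$ as $\delta\to\infty$. At $\delta=\delta_0$, the least eigenvalue of $G+G^*$ is a nonnegative Lipschitz function of $\arctan\omega\in[-\frac\pi2,\frac\pi2]$ that has a zero. Its reciprocal is not integrable, so $\tau\to\infty$ as $\delta\downarrow\delta_0$ by monotone convergence. Replacing $\delta$ by $\log\tau$ therefore defines a fiber-preserving diffeomorphism $\mathcal D_{N,m}\to\mathcal V$.

\medskip\noindent{\bf $\mathcal U_{n,m}$ is diffeomorphic to a vector bundle over $\mathcal S_{n,m}(\CC)$.} The space $\mathcal U_{n,m}$ is the part of $\mathcal D_{2n,m}$ over the open set $\mathcal S'\subset\mathcal S_{2n,m}(\R)$ of pairs with no real eigenvalue. For such a pair, let $E_+$ be the spectral projector of $A$ for the upper half-plane. It depends smoothly on $A$. It maps $\R^{2n}$ bijectively onto its $n$-dimensional complex range, because $z=E_+z+\overline{E_+z}$ for real $z$.

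Thus $(A,B)$ is isomorphic to the real pair underlying $(A|_{\operatorname{range}E_+},E_+B)$, a complex pair with spectrum in the quadrant $\{\re\alpha<0<\im\alpha\}$. The real polynomial $\rho$ of Appendix \ref{app complex} shows that, for such pairs, controllability and similarity mean the same over $\R$ as over $\CC$.

The function $\alpha\mapsto-i\alpha^2$ maps the quadrant conformally onto the left half-plane. By the holomorphic functional calculus, $A\mapsto-iA^2$ is a diffeomorphism between the corresponding sets of matrices. It commutes with similarities and preserves invariant subspaces in both directions. Hence $\mathcal S'\cong\mathcal S_{n,m}(\CC)$.

\medskip\noindent{\bf Dimensions and upper bounds.} A nonempty open convex set is diffeomorphic to Euclidean space, and every vector bundle over it is trivial. The dimensions and the upper bounds now follow from Proposition \ref{atlas}.

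\medskip\noindent{\bf Lower bound in (i).} A vector bundle has the cohomology ring of its base, and a class of positive degree vanishes on a Euclidean chart. By the cup-length principle, a class $\alpha$ of positive degree on the base with $\alpha^k\neq0$ gives $\kappa\geq k+1$.

Let $\mathcal E$ be the state bundle over $\mathcal S_{N,m}(\K)$, formed by the triples $(A,B,z)$ modulo $(TAT^{-1},TB,Tz)$. Fix a diagonal Hurwitz matrix $A_0$ over $\K$ with distinct eigenvalues. The map $\mathcal T_N(\K)\to\mathcal S_{N,m}(\K)$, $[V]\mapsto[A_0,V]$, pulls $\mathcal E$ back to the bundle $\mathcal L$ of Section \ref{sec top}. For $\K=\CC$ and $N=n$, the class $c_1(\mathcal E)^{n(m-1)}$ pulls back to $(x_1+\dots+x_n)^{n(m-1)}$. This is a positive multiple of $\prod_jx_j^{m-1}\neq0$, which proves (i).

\medskip\noindent{\bf Lower bound in (ii).} Let $m\geq2$ and $n=\lfloor N/2\rfloor$. We prove that
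\begin{equation}\label{lower}
\kappa(\mathcal D_{N,m})-1\geq\max\big\{m-1,\ n\cdot\max(1,\lfloor(m-1)/2\rfloor)\big\}.
\end{equation}
This suffices. For $N\leq7$ the first term is at least $N(m-1)/7$. For $N\geq7$ so is the second, since $n\geq3N/7$ and $\max(1,\lfloor(m-1)/2\rfloor)\geq(m-1)/3$.

The class $w_1(\mathcal E)^{m-1}$ pulls back to a class on $\mathcal T_N(\R)$ in which $x_1^{m-1}$ has coefficient one. This gives the first term.

Next take a complex diagonal $A_0$ of size $n$ with distinct eigenvalues in the quadrant above. Regard $(A_0,V)$ as a real pair, and add a fixed one-dimensional stable controllable pair as a direct summand if $N$ is odd. This defines a map $\mathcal T_n(\CC)\to\mathcal S_{N,m}(\R)$. It pulls $p_1(\mathcal E)$ back to $c_1(\mathcal L)^2-2c_2(\mathcal L)=\sum_jx_j^2$, whose power of order $n\lfloor(m-1)/2\rfloor$ is nonzero. This proves \eqref{lower} for $m\geq3$.

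\medskip\noindent{\bf The case $m=2$ of \eqref{lower}.} We construct a de Rham class $[\eta]$ of degree two on $\mathcal S=\mathcal S_{N,2}(\R)$ with $[\eta]^n\neq0$. For a normalized representative, the matrix
\[
S(\omega)=\I_2-B^T(i\omega\I-A)^{-1}B,\qquad\omega\in[0,\infty],
\]
is unitary and depends only on the class. It satisfies $S(\infty)=\I_2$ and $S(0)\in O(2)$. Let $\hat S=S/\sqrt{\det S}$, where the root is continuous and equal to $1$ at $\omega=\infty$. This is a smooth map $\mathcal S\times[0,\infty]\to SU(2)$, with $\arctan\omega$ as the coordinate on the interval. Let $\eta$ be the integral over $[0,\infty]$ of the pullback of the volume form of $SU(2)$. At both endpoints $\hat S$ takes values in the one-dimensional set $O(2)\cup iO(2)$, so $\eta$ is closed by Stokes' theorem.

First let $N=2$. Take $A=\JJ_1-\frac12BB^T$ with $\tr B^TB=4$. In terms of the Pauli matrices, $\JJ_1=i\sigma_2$, $B^TB=2(\I+a_1\sigma_1+a_3\sigma_3)$, and $\det B=2a_2$. The point $a=(a_1,a_2,a_3)$ ranges over $S^2$ and determines $B$ up to a rotation on the left. We obtain a smooth map $S^2\to\mathcal S_{2,2}(\R)$. Put $h=\omega a_1\sigma_1+a_2\sigma_2+\omega a_3\sigma_3$. For $\omega\neq1$,
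\[
S=(\I-g)(\I+g)^{-1},\qquad g=\tfrac12B^T(i\omega\I-\JJ_1)^{-1}B=\frac{i(\omega\I+h)}{1-\omega^2},
\]
and multiplying out gives
\[
(\omega^2-1)(\I-g)\operatorname{adj}(\I+g)=(\omega^2-1+a_2^2)\I+2ih .
\]
The right-hand side is a real quaternion that vanishes nowhere, and its normalization tends to $\I$ as $\omega\to\infty$. By continuity that normalization is $\hat S$. It takes the value $i\sigma_1$ only at $\omega=1$, $a=(1,0,0)$, and this point is regular, as one sees in the coordinates $(\omega,a_2,a_3)$. The boundary of $S^2\times[0,\infty]$ is mapped into the circle $SO(2)$, whose complement in $SU(2)$ is connected. So $\hat S$ has degree $\pm1$, and $\int_{S^2}\eta\neq0$.

For general $N$ we use cascades. If $(A_1,B_1)$ and $(A_2,B_2)$ are normalized with $A_1,A_2$ Hurwitz, the same holds for
\[
A=\begin{bmatrix}A_1&-B_1B_2^T\\0&A_2\end{bmatrix},\qquad B=\begin{bmatrix}B_1\\B_2\end{bmatrix},
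\]
and $\hat S=\hat S_1\hat S_2$. Cascade $n$ copies of the family above, and one fixed one-dimensional pair if $N$ is odd. This gives a map $(S^2)^n\to\mathcal S$.

On the $j$-th sphere, $\hat S=\gamma(\omega)\hat S_j(a,\omega)\gamma'(\omega)$ for fixed paths $\gamma,\gamma'$ that equal $\I$ at $\omega=\infty$. Shrink both paths along themselves to the constant $\I$. During this homotopy the face $\omega=\infty$ stays at $\I$, and the map on the face $\omega=0$ factors through the surface $[0,1]\times SO(2)$. The volume form pulls back to zero on both faces, so by Stokes' theorem the integral of $\eta$ over the $j$-th sphere is the nonzero number found for $N=2$. Hence $[\eta]$ pulls back to $\sum_jc_jx_j$ with all $c_j\neq0$. Its $n$-th power is $n!\prod_jc_jx_j\neq0$.\qed

\subsection{Proof of Theorem \ref{tradeoff}}

Put $d=n'-n+1$ and $k_0=\lfloor n(m-1)/d\rfloor$.

\medskip\noindent{\bf Upper bound.} For a controllable pair $(H,V)$ define
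\[
\xi(t)=e^{tH}V\nu(t)\in\CC^n,\qquad \Xi(t)=\big[\xi(t)\ \ \xi'(t)\ \cdots\ \xi^{(n'-1)}(t)\big].
\]
The functions $t^ae^{\lambda t}$ are linearly independent and $H$ is diagonalizable. So $v^*\xi\equiv0$ implies $v^*E_\lambda V=0$ for every spectral projector $E_\lambda$ of $H$, and then $v=0$ by controllability. The components of $\xi$ are thus linearly independent analytic functions, and their Wronskian is not identically zero. It equals $e^{t\tr H}f(t)$, where
\[
f(t)=\det\big[(H+\partial_t)^jV\nu(t)\big]_{j=0,\dots,n-1}
\]
is a polynomial of degree at most $n(m-1)$.

Each derivative of the Wronskian of order at most $n'-n$ is a linear combination of $n\times n$ minors of $\Xi$. Hence every $t$ with $\rank\Xi(t)<n$ is a zero of $f$ of multiplicity at least $d$. There are at most $k_0$ such points. The open sets
\[
Z_t=\{[H,V]:\rank\Xi(t)=n\},\qquad t=0,1,\dots,k_0,
\]
therefore cover $\mathcal N_{n,m}$.

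On $Z_t$, the matrix $T=\Xi(t)^*(\Xi(t)\Xi(t)^*)^{-1/2}$ is an isometry $\CC^n\to\CC^{n'}$. Set
\[
H'=THT^*+\I_{n'}-TT^*>0,\qquad V'=TV .
\]
Replacing $(H,V)$ by $(UHU^*,UV)$ replaces $T$ by $TU^*$. So $(H',V')$ is a smooth function of the class. Since $T^*H'=HT^*$, $T^*V'=V$, and $V'^*H'=V^*HT^*$, the matrix $T^*$ is a morphism from $\Sigma(H',V')$ onto $\Sigma(H,V)$. The transfer matrices and the behaviors agree.

\medskip\noindent{\bf Lower bound.} Suppose that $k$ subsets with continuous identification maps cover $\mathcal N_{n,m}$. Let $H_0=\diag(1,\dots,n)$, and pull the cover back along the map $\mathcal T_n(\CC)\to\mathcal N_{n,m}$, $[V]\mapsto[\Sigma(H_0,V)]$. Let $Z$ be one of the resulting sets, and let $\Sigma'_{[V]}\in PH^{nf}_{n',m}$ be the model assigned to $[V]\in Z$.

Lemma \ref{complex} (ii) gives a unique morphism $T_V:\Sigma(H_0,V)\to\Sigma'_{[V]}$, and it is symplectic. It is continuous in $V$, because it solves $T_V[B\cdots A^{2n-1}B]=[B'\cdots A'^{2n-1}B']$ and the first bracket has full row rank. By uniqueness, $T_{gV}\,g=T_V$ for diagonal unitary $g$.

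The complex linear part $\zeta\mapsto\frac12(T_V\zeta-iT_V(i\zeta))$ of $T_V$ is injective. Indeed, if it annihilates $\zeta$, then $T_V(i\zeta)=-iT_V\zeta$, and
\[
\|\zeta\|^2=\im(\zeta^*i\zeta)=\im\big((T_V\zeta)^*T_V(i\zeta)\big)=-\|T_V\zeta\|^2 .
\]
We thus obtain a continuous, fiberwise injective, complex linear map $\phi:\mathcal L|_Z\to\CC^{n'}$.

Such a map also exists over an open neighborhood of $Z$. Around each point of $Z$, choose a continuous local section of $\operatorname{Hom}(\mathcal L,\CC^{n'})$ that agrees with $\phi$ at that point. Shrink its open domain so that, at the points of $Z$ in the domain, its distance from $\phi$ in operator norm is less than the least singular value of $\phi$. Glue these sections by a partition of unity on the union of the domains. The result satisfies the same inequality on $Z$. It is therefore injective on $Z$, and hence on an open set $Z^+\supset Z$.

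Over $Z^+$, the bundle $\mathcal L$ has a complement of rank $d-1$ in a trivial bundle, and the total Chern class of this complement is $\prod_j(1+x_j)^{-1}$. Its $d$-th Chern class vanishes. Up to sign that class is the restriction of $h_d$, the sum of all monomials of degree $d$ in $x_1,\dots,x_n$. The cup-length principle gives $h_d^k=0$ on $\mathcal T_n(\CC)$.

Every monomial of degree $kd$ occurs in the polynomial $h_d^k$ with a positive coefficient. If $kd\leq n(m-1)$, one of them has all its exponents below $m$, and then $h_d^k\neq0$ in cohomology. Hence $kd>n(m-1)$, that is, $k\geq k_0+1$.\qed

\subsection{Proof of Theorem \ref{threshold}}

For a system of any dimension, let $\mathcal C=[B\ \ AB\ \cdots\ A^{N-1}B]$, and let $\mathcal O$ be the matrix with block rows $C,CA,\dots,CA^{N-1}$.

\medskip\noindent{\bf Necessity.} Let $A_0=-\diag(1,\dots,N)$, and let $V\in\R^{N\times m}$ have rows of norm one. The system $(A_0,V,V^T,\I_m)$ is canonical. It is strictly dissipative because $W_{\I}(z,u)=\|u\|^2-z^TA_0z$. Its class depends only on $[V]\in\mathcal T_N(\R)$.

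Let $\mathcal C'$ and $\mathcal O'$ belong to the model that a continuous identification map assigns to this class. The transfer matrices agree, so $\mathcal O'\mathcal C'=\mathcal O\mathcal C$. The matrix $T_V=\mathcal C'\mathcal C^T(\mathcal C\mathcal C^T)^{-1}$ then satisfies $\mathcal O'T_V=\mathcal O$, and is therefore injective. It is continuous in $V$, and $T_{gV}\,g=T_V$ for diagonal orthogonal $g$.

So $\mathcal L$ embeds in the trivial bundle of rank $N'$. A complement has rank $N'-N$ and total Stiefel--Whitney class
\[
\prod_j(1+x_j)^{-1}=\prod_j\big(1+x_j+\dots+x_j^{m-1}\big).
\]
The component of degree $N(m-1)$ is $\prod_jx_j^{m-1}\neq0$. Hence $N'-N\geq N(m-1)$.

\medskip\noindent{\bf Sufficiency.} Regard $Q$ as an inner product on the state space. The conditions $Q>0$ and $W_Q>0$ are invariant under changes of basis, open in $(\Sigma,Q)$, and convex in $Q$. A partition of unity on $\mathcal D_{N,m}$ therefore gives a smooth metric on its bundle of state spaces that satisfies them everywhere. In local orthonormal frames we obtain smooth representatives $\Sigma=(A,B,C,D)$ with $W_{\I}>0$, defined up to an orthogonal change of basis.

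Let $N'\geq Nm$. Let $T$ be the $Nm\times N$ isometry $\mathcal O(\mathcal O^T\mathcal O)^{-1/2}$, padded with $N'-Nm$ zero rows. An orthogonal change of basis $z\mapsto Uz$ replaces $T$ by $TU^T$. Hence
\[
\Sigma'=\big(TAT^T-\I_{N'}+TT^T,\ TB,\ CT^T,\ D\big)
\]
is a globally defined smooth function on $\mathcal D_{N,m}$. The matrix $T^T$ is a morphism from $\Sigma'$ onto $\Sigma$, so the transfer matrices and the behaviors agree. The form of $\Sigma'$ associated with $\I_{N'}$ is
\[
W_{\I}(T^Tz',u)+\|(\I_{N'}-TT^T)z'\|^2,
\]
which is positive definite. Thus $\Sigma'$ is strictly dissipative with $Q=\I_{N'}$.\qed

\end{document}
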